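\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{A short proof of boundary $C^{2,\gamma}$ regularity for optimal transport\\ under the A3s condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hong and Wang proved that, for a smooth cost satisfying the strong Ma--Trudinger--Wang condition, the Kantorovich potentials between mutually $c$-convex $C^{1,\beta}$ domains with positive $C^{0,\alpha}$ densities are $C^{2,\min\{\alpha,\beta\}}$ up to the boundary. We give a short proof of this theorem, with the same hypotheses and the same uniform estimate. The monotonicity formula is obtained from ordinary dilations in cost coordinates. Inserting a linear weight in it controls the shape of the sections. One blow-up then produces a scale at which the potential is almost quadratic, and a comparison with harmonic functions gives the sharp exponent.
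\end{abstract}

\section{Introduction}

This paper gives a new proof of the boundary regularity theorem of Hong and Wang \cite{HW}. Like theirs, it is built on the monotonicity formula found by Collins and Tong \cite{CT} for the bilinear cost. Our aim is to show that, in suitable coordinates, the bilinear formula survives almost unchanged, because the strong Ma--Trudinger--Wang condition absorbs the errors.

Write $b=-c$, where $c$ is the cost, and let $u,v$ be the Kantorovich potentials for transporting a density $\rho$ on $\Omega$ to a density $\bar\rho$ on $\Lambda$. The terms in the following statement are recalled in Sections \ref{sec:problem} and \ref{sec:mtw}.

\begin{theorem}[Hong--Wang]\label{thm:main}
Let $n\ge2$, $\alpha,\beta\in(0,1)$ and $\gamma=\min\{\alpha,\beta\}$. Let $\Omega,\Lambda\subset\R^n$ be bounded, connected, mutually $c$-convex domains of class $C^{1,\beta}$, where $c$ is smooth and satisfies \textup{A1}, \textup{A2} and \textup{A3s} near $\cl\Omega\times\cl\Lambda$. Let $\rho\in C^{0,\alpha}(\cl\Omega)$ and $\bar\rho\in C^{0,\alpha}(\cl\Lambda)$ have the same mass and take values in $[\lambda^{-1},\lambda]$. Then, once the additive constant is fixed,
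\[
\|u\|_{C^{2,\gamma}(\cl\Omega)}+\|v\|_{C^{2,\gamma}(\cl\Lambda)}\le C,
\]
where $C$ depends only on $n,\alpha,\beta,\lambda$, the domains, the cost and the H\"older norms of the densities.
\end{theorem}

The proof starts in cost coordinates $(q,p)$, where $b=q\cdot p+O(|q|^2|p|^2)$. An exponential $U$ of the potential is convex there, and A3s gives $q\cdot DU\ge C^{-1}|q|^2|p|^2$ along the transport. Terms of fifth order in $b$ are therefore small compared with $q\cdot DU$, while the term of fourth order has a favorable sign. The monotonicity formula follows by dilating the two convex domains. This takes the place of the Kim--McCann distance, the Jacobi field estimates and the geodesic convexity argument of \cite[Sections 6--8]{HW}.

Next we repeat the dilation with the weight $|q\cdot\xi|$. This bounds the growth of the sections in each direction $\xi$, so we need neither the homogeneity of blow-ups nor a count of good and bad scales. A blow-up limit is then a transport between half-spaces, and reflection shows that it is quadratic.

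Finally, $u-|q|^2/2$ and $v-|p|^2/2$ are both almost subharmonic, and their sum is quadratically small. Each is thus close to a harmonic function, and iteration gives the theorem. The same argument works at interior and boundary points. It solves no auxiliary Monge--Amp\`ere equation and uses no interior regularity theory for general costs.

Apart from textbook facts, the only regularity result we quote is the J\"orgens--Calabi--Pogorelov theorem on entire solutions of $\det D^2w=1$, stated as Theorem \ref{thm:jcp}. No result of \cite{HW} or \cite{CT} is assumed.

\smallskip
\noindent\textbf{Use of AI.} This paper was written by an AI system and has not been refereed.

\section{The transport problem and earlier work}\label{sec:problem}

Let $\pi$ minimize $\int c\dif\pi$ among measures with marginals $\rho\dif x$ and $\bar\rho\dif y$. By Kantorovich duality \cite[Theorem 5.10]{V}, there are potentials
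\[
u(x)=\max_{y\in\cl\Lambda}\{b(x,y)-v(y)\},\qquad v(y)=\max_{x\in\cl\Omega}\{b(x,y)-u(x)\}
\]
such that $\pi$ is concentrated on the set of \emph{transport pairs} $\Sigma=\{u+v=b\}$. Every point of either closed domain belongs to some transport pair. We require $u$ to vanish at a fixed point, so that $u$ and $v$ are bounded in terms of $b$.

For the bilinear cost, global regularity on smooth uniformly convex domains is due to Delano\"e \cite{D} in the plane, and to Caffarelli \cite{C} and Urbas \cite{U} in general. Chen, Liu and Wang \cite{CLW} treated convex $C^{1,1}$ domains. Collins and Tong \cite{CT} reached convex $C^{1,\beta}$ domains with their monotonicity formula, a relative of which appears in Yuan's work \cite{Y}. Chen, Li and Wang \cite[Section 3]{CLiW} derive that formula by adding one radial divergence identity on each domain. Section \ref{sec:step2} follows the same scheme.

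For general costs, the MTW condition was introduced in \cite{MTW} and interpreted as a curvature by Loeper \cite{L} and by Kim and McCann \cite{KM}. Trudinger and Wang \cite{TW} obtained global smoothness for smooth data on uniformly $c$-convex domains. As reported in \cite{JLLS}, Li, Wang and Wang \cite{LWW} have recently proved global Sobolev and H\"older estimates under the weak MTW condition, again on uniformly $c$-convex domains. The only earlier proof of Theorem \ref{thm:main} known to us is \cite{HW}.

Several of our tools are borrowed. Cost coordinates are used as in \cite{FKM,HW}. The exponential convexification is from \cite[Section 9.1]{HW}; we retain an extra positive term in it. Section \ref{sec:c1} is Loeper's tube argument \cite{L}, with the tube placed as in \cite[Section 5]{HW}. The use of John ellipsoids and of reflection goes back to \cite{C,CLW}, and obliqueness is deduced from half-space limits as in \cite{CT,HW}. Harmonic approximation of optimal maps is the idea of Goldman and Otto \cite{GO}, carried to the boundary by Miura and Otto \cite{MO} with variational methods; see \cite{DF,CF} for $\epsilon$-regularity with general costs. We have not seen elsewhere the error estimates of Lemma \ref{lem:z}, the weighted argument of Proposition \ref{prop:shape}, or the proof of Lemma \ref{lem:harm}.

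\section{The MTW conditions and normalization}\label{sec:mtw}

\subsection{The conditions}

Condition \textbf{A1} asks that $y\mapsto b_x(x,y)$ and $x\mapsto b_y(x,y)$ be injective, and \textbf{A2} that $b_{xy}$ be invertible. Condition \textbf{A3s} asks that
\[
\mathfrak S(\xi,\eta):=\bigl(b_{ij\bar k\bar l}-b_{ij\bar m}b^{\bar mr}b_{r\bar k\bar l}\bigr)\xi^i\xi^j\eta^k\eta^l>0
\quad\text{if }\ \xi\cdot b_{xy}\eta=0,\ \ \xi,\eta\ne0 .
\]
Here barred indices denote derivatives in $y$, and $(b^{\bar mr})$ is the inverse of $b_{xy}$. The expression $\mathfrak S$ transforms as a tensor under separate changes of $x$ and $y$, and ignores terms of $b$ that depend on one variable only \cite{KM}. The domains are \emph{mutually $c$-convex} if $b_y(\Omega,y)$ and $b_x(x,\Lambda)$ are convex for all $y\in\cl\Lambda$ and $x\in\cl\Omega$.

From now on the cost appears only through $b$. The letters $c,C$ denote positive constants with the dependence allowed in Theorem \ref{thm:main}, and $X\approx Y$ means $cY\le X\le CY$. All hypotheses are symmetric in source and target, so each statement below has a target version. We mark target objects with a bar. Compactness and A3s give
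\begin{equation}\label{eq:mtw}
\mathfrak S(\xi,\eta)\ge c|\xi|^2|\eta|^2-C(\xi\cdot b_{xy}\eta)^2\qquad\text{for all }\xi,\eta .
\end{equation}

\subsection{Normalization at a transport pair}

Fix a \emph{base pair} $(x_0,y_0)\in\Sigma$ and define $\mu>0$ by $\mu^n=\rho(x_0)/\bigl(\bar\rho(y_0)|\det b_{xy}(x_0,y_0)|\bigr)$. Replace $u,v,b$ by $\mu$ times
\[
u+v(y_0)-b(\cdot,y_0),\qquad v+u(x_0)-b(x_0,\cdot),\qquad b-b(\cdot,y_0)-b(x_0,\cdot)+b(x_0,y_0).
\]
This leaves $\Sigma$ unchanged. With the new $b$, use the coordinates
\[
q=b_y(x,y_0),\qquad p=b_{xy}(x_0,y_0)^{-1}b_x(x_0,y).
\]
By A1, A2 and compactness, these maps and their inverses have derivatives bounded independently of the base pair. The domains become convex, uniformly $C^{1,\beta}$ sets $Q,P\subset B_C$. Each contains a ball of radius $c$, and the base pair becomes $(0,0)$. By the choice of $\mu$, the new densities $f,g$ agree at $0$, and we divide both by this value. Thus
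\begin{gather*}
u,v\ge0,\qquad u(0)=v(0)=0,\qquad f(0)=g(0)=1,\\
b(q,0)=b(0,p)=0,\qquad b_p(q,0)=q,\qquad b_q(0,p)=p .
\end{gather*}
Taylor's formula, first in $q$ and then in $p$, gives on $\cl Q\times\cl P$
\begin{equation}\label{eq:taylor}
b=q\cdot p+R,\qquad R=\sum R_{ijkl}(q,p)\,q_iq_jp_kp_l,\qquad \|R_{ijkl}\|_{C^2}\le C .
\end{equation}
In particular $|b|\le C|q||p|$ and $|b_q-p|\le C|q||p|^2$. We work with this \emph{normalized problem} unless we say otherwise.

\subsection{Convexification}

\begin{lemma}\label{lem:convex}
There is a constant $k>0$ such that, on $\cl Q\times\cl P$,
\begin{equation}\label{eq:bqq}
b_{qq}+k\,b_q\otimes b_q\ge c|p|^2I .
\end{equation}
The function $U=(e^{ku}-1)/k\approx u$ is convex. For $(q,p)\in\Sigma$ and $q'\in\cl Q$,
\begin{equation}\label{eq:support}
U(q')\ge U(q)+e^{ku(q)}b_q(q,p)\cdot(q'-q)+c|p|^2|q'-q|^2 .
\end{equation}
The same holds on the target side for $V=(e^{kv}-1)/k$.
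\end{lemma}

\begin{proof}
The set $b_q(q,\cl P)$ is convex and contains $0$. So there is a curve $p(s)$ in $\cl P$, from $0$ to $p$, with $b_q(q,p(s))=s\,b_q(q,p)$. Since $b_{qp}\dot p=b_q(q,p)$, its speed is comparable to a constant, and hence $|\dot p|\ge c|p|$. Put $m(s)=\xi\cdot b_{qq}(q,p(s))\xi$. Then $m(0)=m'(0)=0$ by \eqref{eq:taylor}. Using $\ddot p^{\,m}=-b^{\bar mr}b_{r\bar k\bar l}\dot p^k\dot p^l$ and \eqref{eq:mtw}, we find
\[
m''=\mathfrak S(\xi,\dot p)\ge c|\xi|^2|p|^2-C(\xi\cdot b_q(q,p))^2 .
\]
Two integrations give \eqref{eq:bqq}.

Consequently $(e^{k(b(\cdot,p)-v(p))}-1)/k$ has Hessian at least $c|p|^2I$. The function $U$ is the maximum of these functions over $p$, and the maximum is attained when $(q,p)\in\Sigma$. This gives convexity and \eqref{eq:support}.
\end{proof}

\section{Boundary $C^1$ regularity}\label{sec:c1}

\begin{lemma}\label{lem:loeper}
We have $u(q)\ge c|q|^{4n}$ on $\cl Q$ and $v(p)\ge c|p|^{4n}$ on $\cl P$.
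\end{lemma}

\begin{proof}
Let $q_1\in\cl Q$ with $\ell=|q_1|>0$, and suppose that $U(q_1)\le\delta^2/\ell^2$ for some $0<\delta\le1/2$. The tube
\[
G=\{sq_1+\delta\omega:\ 1/4\le s\le1/2,\ \omega\in Q\}\subset Q
\]
has volume at least $c\ell\delta^{n-1}$. Let $(q,p)\in\Sigma$ with $q=sq_1+\delta\omega\in G$. Add \eqref{eq:support} for $q'=0$ and $q'=q_1$, with weights $1-s$ and $s$. Since $|b_q|\le C|p|$, we get
\[
c\ell^2|p|^2\le U(q_1)+C\delta|p|,\qquad\text{so}\qquad |p|\le C\delta/\ell^2 .
\]
Thus all the mass of $G$ is sent into a ball of this radius. It follows that $\ell\delta^{n-1}\le C(\delta/\ell^2)^n$, that is, $\delta\ge c\ell^{2n+1}$. Our supposition is therefore false when $\delta$ is a small fixed multiple of $\ell^{2n+1}$, which proves the lemma.
\end{proof}

On $\Sigma$ we have $u+v=b\le C|q||p|$. The lemma gives $|p|^{4n-1}\le C|q|$ and $|q|^{4n-1}\le C|p|$ there. As the base pair is arbitrary, $\Sigma$ is the graph of a homeomorphism $T$ of the closed domains, with uniform H\"older bounds for $T$ and $T^{-1}$. By invariance of domain, $T$ maps boundary onto boundary. The maxima defining $u$ and $v$ are attained at single points, so both functions are $C^1$ up to the boundary, and
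\begin{equation}\label{eq:grad}
Du(q)=b_q(q,p),\qquad Dv(p)=b_p(q,p)\qquad\text{for }p=Tq .
\end{equation}

The potentials are semiconvex, so their gradients are differentiable almost everywhere by Alexandrov's theorem \cite[Theorem 14.25]{V}. By \eqref{eq:grad}, so are $T$ and $T^{-1}$. Both maps preserve null sets. Comparing the masses of small balls and their images gives $|\det DT|=f/(g\circ T)$ almost everywhere \cite[Theorem 7.24]{R}. The matrices $h=D^2u-b_{qq}$ and $\bar h=D^2v-b_{pp}$ are nonnegative on $\Sigma$, since $u+v-b$ is minimal there. Differentiating \eqref{eq:grad}, we obtain almost everywhere
\begin{equation}\label{eq:hess}
h=b_{qp}DT>0,\qquad \bar h=b_{qp}^{\top}h^{-1}b_{qp},\qquad \det h=|\det b_{qp}|\,f/g .
\end{equation}
No further regularity is used below.

\section{Step 1 for the monotonicity formula: sections and radial derivatives}\label{sec:step1}

\subsection{Sections}

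For $t>0$, let $S_t=\{q\in Q:U(q)<t\}$. These sets are convex, $0\in\cl S_t$, and $sS_t\subset S_{st}$ for $0<s\le1$. Fix a constant $t_1\ge1$ with $U,V<t_1$. John's lemma gives a point $q_t$ and a symmetric matrix $A_t>0$ such that
\[
q_t+A_tB_1\subset S_t\subset q_t+nA_tB_1\subset2nA_tB_1 .
\]
Hence, for every vector $\xi$ and every measurable $G\subset S_t$ with $|G|\ge c|S_t|$,
\begin{equation}\label{eq:slab}
\frac1{|G|}\int_G|q\cdot\xi|\dif q\approx|A_t\xi|\approx\sup_{q\in S_t}|q\cdot\xi| .
\end{equation}
Indeed, $A_t^{-1}G$ is a subset of $B_{2n}$ with volume at least $c$, so at most half of it lies in any sufficiently thin slab.

\begin{lemma}\label{lem:vol}
On $E_t:=q_t+\frac12A_tB_1$ we have $|A_tDU|+|A_tT|\le Ct$. Moreover, $|S_t|\le Ct^{n/2}$.
\end{lemma}

\begin{proof}
Let $q\in E_t$ and $p=Tq$. Apply \eqref{eq:support} with $q'=q\pm\frac12A_t\xi\in S_t$ for all unit vectors $\xi$. This gives $|A_tDU(q)|+\|A_t\|^2|p|^2\le Ct$. Since $DU=e^{ku}b_q$ and $|b_q-p|\le C|q||p|^2\le C\|A_t\||p|^2$, we also get $|A_tp|\le Ct$. Therefore
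\[
\det A_t\approx|E_t|\approx|T(E_t)|\le Ct^n/\det A_t .\qedhere
\]
\end{proof}

\subsection{Radial derivatives}

We identify functions on $\cl Q$, $\cl P$ and $\Sigma$ through $p=Tq$. Define
\[
z=q\cdot DU,\qquad \bar z=p\cdot DV,\qquad a=\frac{q\cdot D^2Uq}{z},\qquad \bar a=\frac{p\cdot D^2Vp}{\bar z}.
\]
Then $a\ge0$ and $q\cdot Dz=(1+a)z$ almost everywhere. Taking $q'=0$ in \eqref{eq:support} gives the key inequality
\begin{equation}\label{eq:key}
z\ge U+c|q|^2|p|^2 .
\end{equation}
By convexity, $z$ is nondecreasing along rays from $0$, and $z(q/2)\le U(q)$. Hence, in $Q$,
\begin{equation}\label{eq:incl}
\tfrac12S_t\subset\{z<t\}\subset S_t .
\end{equation}

For the bilinear cost, $z=\bar z$ and $a\bar a\ge1$. The next lemma shows that both relations nearly persist.

\begin{lemma}\label{lem:z}
Let $\kappa=1/(4n)$. On $\Sigma$ we have $z\approx\bar z$ and
\[
|q|+|p|\le Cz^{\kappa},\qquad |\bar z-z|\le Cz^{1+\kappa},\qquad a\bar a\ge1-Cz^{\kappa}\ \text{ a.e.}
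\]
\end{lemma}

\begin{proof}
Put $\mathcal E=|q|^2|p|^2(|q|+|p|)$. By \eqref{eq:taylor}, up to errors $O(\mathcal E)$, both $q\cdot b_q$ and $p\cdot b_p$ equal $q\cdot p+2R$. Likewise $q\cdot b_{qp}p$ equals $q\cdot p+4R$, and $q\cdot b_{qq}q$ equals $2R$. Thus
\begin{equation}\label{eq:euler}
p\cdot b_p=q\cdot b_q+O(\mathcal E),\qquad q\cdot b_{qp}p=q\cdot b_q+q\cdot b_{qq}q+O(\mathcal E).
\end{equation}
Recall that $z=e^{ku}q\cdot b_q$ and $\bar z=e^{kv}p\cdot b_p$. The first identity and \eqref{eq:key} give $\bar z\le Cz$, and by symmetry $z\approx\bar z$. So $u,v\le Cz$, and Lemma \ref{lem:loeper} gives $|q|+|p|\le Cz^\kappa$. Now \eqref{eq:key} yields $\mathcal E\le Cz^{1+\kappa}$. Since $e^{ku}$ and $e^{kv}$ are $1+O(z)$, the bound on $\bar z-z$ follows.

By \eqref{eq:bqq}, we have $q\cdot b_{qq}q\ge-kz^2$ and $D^2U=e^{ku}(h+b_{qq}+k\,b_q\otimes b_q)\ge h$. Similarly $D^2V\ge\bar h$. Using \eqref{eq:hess}, the Cauchy--Schwarz inequality and \eqref{eq:euler},
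\[
\sqrt{a\bar a\,z\bar z}\ \ge\ \sqrt{(q\cdot hq)(p\cdot\bar hp)}\ \ge\ q\cdot b_{qp}p\ \ge\ z-Cz^{1+\kappa}.
\]
This proves the last assertion.
\end{proof}

\section{Step 2 for the monotonicity formula: dilations}\label{sec:step2}

Let $\phi(s)=(1-s)_+^2$ and $\chi(s)=-s\phi'(s)$. Both are Lipschitz on $[0,\infty)$ and vanish for $s\ge1$. For $0<t\le t_1$, put
\[
F(t)=\int_Q\phi(z/t)\dif q,\qquad F_\xi(t)=\int_Q|q\cdot\xi|\,\phi(z/t)\dif q .
\]
Applying $t\frac{\mathrm d}{\mathrm dt}$ replaces $\phi$ by $\chi$ in these integrals. By \eqref{eq:incl}, $\phi(z/t)$ vanishes outside $S_t$ and is at least $1/4$ on $\frac14S_t$. Hence, using \eqref{eq:slab},
\begin{equation}\label{eq:F}
F(t)\approx|S_t|,\qquad F_\xi(t)\approx|A_t\xi|\,F(t).
\end{equation}

\begin{lemma}\label{lem:dil}
Let $\omega\ge0$ be continuous and homogeneous of degree $m\ge0$. Then
\[
\int_Q\omega\,(1+a)\,\chi(z/t)\dif q\le(n+m)\int_Q\omega\,\phi(z/t)\dif q .
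\]
\end{lemma}

\begin{proof}
For $0<s<1$ we have $sQ\subset Q$. A change of variables gives
\[
\int_Q\omega(q)\,\frac{\phi(z(sq)/t)-\phi(z(q)/t)}{1-s}\dif q\le\frac{s^{-n-m}-1}{1-s}\int_Q\omega\,\phi(z/t)\dif q .
\]
The integrand on the left is nonnegative and tends almost everywhere to $\omega(1+a)\chi(z/t)$ as $s\to1$. Apply Fatou's lemma.
\end{proof}

\begin{theorem}[Monotonicity formula]\label{thm:mono}
Let $\sigma=(1-a)_+$ and $\mathcal D(t)=F(t)^{-1}\int_Q\sigma^2\chi(z/t)\dif q$. For $0<t\le t_1$,
\begin{equation}\label{eq:mono}
\frac{tF'(t)}{F(t)}+\frac{\mathcal D(t)}4\le\frac n2+Ct^{\alpha\kappa}.
\end{equation}
Consequently $F(t)\approx\det A_t\approx t^{n/2}$ and $\int_0^{t_1}\mathcal D(t)\dif t/t\le C$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:dil} on the target with $\omega=1$, and decrease $\bar a$ to the bounded function $\min\{\bar a,3\}$. Both integrands are supported in $\{z\le Ct\}$, a set of volume at most $C|S_t|\le CF(t)$. On this set, Lemma \ref{lem:z} gives $\bar z/t=z/t+O(t^{\kappa})$ and $\mathrm dp=(f/g)\,\mathrm dq=(1+O(t^{\alpha\kappa}))\,\mathrm dq$. We may therefore pass to the variables $z$ and $q$ with an error $O(t^{\alpha\kappa})F(t)$. Adding Lemma \ref{lem:dil} on the source, we obtain
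\begin{equation}\label{eq:sum}
\int_Q\bigl(2+a+\min\{\bar a,3\}\bigr)\chi(z/t)\dif q\le(2n+Ct^{\alpha\kappa})F(t).
\end{equation}

If $a,\bar a\ge0$ and $a\bar a\ge1-\eta$ with $\eta\ge0$, then
\[
a+\min\{\bar a,3\}\ge2+\sigma^2-12\eta .
\]
This is clear if $\bar a\ge3$ or $\eta\ge1/4$. Otherwise $a\ge1/4$, and $a+\bar a\ge2+(1-a)^2/a-4\eta$. By Lemma \ref{lem:z} we can use this in \eqref{eq:sum} with $\eta=Ct^\kappa$, and \eqref{eq:mono} follows.

Integrating \eqref{eq:mono} gives
\[
\frac14\int_t^{t_1}\mathcal D(s)\frac{\mathrm ds}s\le C+\log\frac{t^{-n/2}F(t)}{t_1^{-n/2}F(t_1)} .
\]
The left side is nonnegative and $F(t_1)\approx|Q|\approx1$, so $F(t)\ge ct^{n/2}$. The right side is at most $C$ by Lemma \ref{lem:vol}.
\end{proof}

The weight $|q\cdot\xi|$ now turns this volume estimate into an estimate of shape.

\begin{proposition}\label{prop:shape}
For $\epsilon>0$ and $0<s,t\le t_1$,
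\begin{equation}\label{eq:shape}
\|A_t^{-1}A_s\|\le C_\epsilon\bigl[(s/t)^{\frac12-\epsilon}+(s/t)^{\frac12+\epsilon}\bigr].
\end{equation}
In particular, $\|A_t\|+t\|A_t^{-1}\|\le C_\epsilon t^{\frac12-\epsilon}$. The John matrix $\bar A_t$ of the target section satisfies $\|\bar A_tA_t\|\le Ct$.
\end{proposition}

\begin{proof}
Use Lemma \ref{lem:dil} with $\omega=|q\cdot\xi|$, together with $1+a\ge2-\sigma$. By the Cauchy--Schwarz inequality and \eqref{eq:F},
\[
2tF_\xi'-(n+1)F_\xi\le\int_Q|q\cdot\xi|\,\sigma\chi(z/t)\dif q\le C|A_t\xi|\,F\sqrt{\mathcal D}\le CF_\xi\sqrt{\mathcal D}.
\]
Hence $tF_\xi'/F_\xi\le\frac{n+1}2+\epsilon+C_\epsilon\mathcal D$. Integrate this, and use Theorem \ref{thm:mono} and \eqref{eq:F}:
\[
|A_s\xi|\le C_\epsilon(s/t)^{\frac12+\epsilon}|A_t\xi|\qquad\text{for }t\le s .
\]
So all singular values of $A_t^{-1}A_s$ are at most $C_\epsilon(s/t)^{1/2+\epsilon}$. Their product is comparable to $(s/t)^{n/2}$, so each is at least $c_\epsilon(s/t)^{1/2-(n-1)\epsilon}$. After renaming $\epsilon$, these two bounds give \eqref{eq:shape} for either order of $s$ and $t$. The bounds on $A_t^{\pm1}$ follow by comparison with $A_{t_1}\approx I$.

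On $E_t$, Lemma \ref{lem:vol} gives $z=A_t^{-1}q\cdot A_tDU\le Ct$, and so $V\le\bar z\le Ct$. Thus $T(E_t)\subset\bar S_{Ct}$, and $|T(E_t)|\ge ct^{n/2}\ge c|\bar S_{Ct}|$. By \eqref{eq:slab} on the target and Lemma \ref{lem:vol},
\[
|\bar A_tA_t\xi|\le C\sup_{p\in\bar S_{Ct}}|p\cdot A_t\xi|\le C\sup_{p\in T(E_t)}|p\cdot A_t\xi|\le Ct|\xi| .\qedhere
\]
\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

\subsection{Rescaling}

Given an invertible matrix $A$, put $t=|\det A|^{2/n}$. To \emph{rescale by $A$} is to substitute $Aq$ for $q$ and $tA^{-\top}p$ for $p$ in all functions, and to divide $u,v,b$ by $t$. The new objects carry hats; for example, $\hat Q=A^{-1}Q$, $\hat u(q)=u(Aq)/t$ and $\hat f(q)=f(Aq)$. The two substitutions have the same Jacobian, so $\hat T$ carries $\hat f$ to $\hat g$.

\begin{lemma}\label{lem:rescale}
Suppose $\varrho:=\max\{\|A\|,t\|A^{-1}\|\}\le1$, and let $\delta=C\varrho^{2+\gamma}/t$. For $|q|,|p|\le r$ and $m=0,1,2$,
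\[
|\hat f-1|+|\hat g-1|\le\delta r^\alpha,\qquad |D^m(\hat b-q\cdot p)|\le\delta r^{4-m}.
\]
Also $|\hat b-q\cdot p|\le\delta|q||p|\min\{|q|,|p|\}$ everywhere. If $0\in\partial\hat Q$, with inner unit normal $\nu$, then
\[
\{q\cdot\nu>\delta|q|^{1+\beta}\}\subset\hat Q\subset\{q\cdot\nu>0\},
\]
and likewise for $\hat P$.
\end{lemma}

\begin{proof}
Both substitutions have norm at most $\varrho$, and their inverses have norm at most $\varrho/t$. In particular $t\le\varrho^2$. Before rescaling, all four estimates hold with $\delta=C$, by \eqref{eq:taylor} and the assumptions on the data. Rescaling multiplies these constants by at most $\varrho^\alpha$, $\varrho^4/t$, $\varrho^3/t$ and $\varrho^{2+\beta}/t$, respectively. Each factor is at most $\varrho^{2+\gamma}/t$.
\end{proof}

We treat interior and boundary points together. Let $(H,\n)$ denote $(\R^n,0)$ in the interior case and $(\{q_n>0\},e_n)$ in the boundary case. The word \emph{even} means even in $q_n$ in the boundary case, and imposes no condition in the interior case.

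\begin{definition}\label{def:flat}
A rescaled problem, written without hats, is \emph{$\delta$-flat} if the following hold.
\begin{enumerate}
\item $Q\cup P\subset H$, and $B_r\cap(H+\delta r^{1+\gamma}\n)\subset Q\cap P$ for $0<r\le1$.
\item For $|q|,|p|\le r\le1$ and $m=0,1,2$, we have $|f-1|,|g-1|\le\delta r^\gamma$ and $|D^m(b-q\cdot p)|\le\delta r^{2+\gamma-m}$.
\item $|u-\ell-\frac12|q|^2|\le\delta$ on $\cl Q\cap B_1$, for some even affine function $\ell$.
\end{enumerate}
\end{definition}

\subsection{Existence of a flat scale}

We use the following classical result; see \cite[Theorem 1.1]{CL} and \cite[Chapter 4]{F}.

\begin{theorem}[J\"orgens--Calabi--Pogorelov]\label{thm:jcp}
Let $w:\R^n\to\R$ be convex, with $|\partial w(E)|=|E|$ for every compact set $E$. Then $w$ is a quadratic polynomial.
\end{theorem}

\begin{proposition}\label{prop:flat}
Let $\delta>0$, and let $K$ be either $\partial\Omega$ or a compact subset of $\Omega$. There is $N$, depending only on $\delta$, $K$ and the data, with the following property. For every $x_0\in K$, the problem normalized at $(x_0,Tx_0)$ becomes $\delta$-flat after rescaling by some $A$ with $\|A\|+\|A^{-1}\|\le N$.
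\end{proposition}

\begin{proof}
Suppose not. For each $j$, choose densities with the given bounds and a point of $K$ for which $N=j$ fails. Put $t=1/j$ and $\epsilon=\gamma/8$. Rescale the $j$-th problem by the positive multiple $A$ of $A_t$ with determinant $t^{n/2}$. Then $A\approx A_t$ by Theorem \ref{thm:mono}, and Proposition \ref{prop:shape} gives
\begin{equation}\label{eq:small}
\varrho\le Ct^{\frac12-\epsilon},\qquad \varrho^{2+\gamma}/t\le Ct^{\gamma/8}\to0,\qquad \|A\|+\|A^{-1}\|=o(j).
\end{equation}
Denote the rescaled objects by $Q_j,u_j,T_j$, and so on.

\step{Step 1: Bounds.} Before rescaling, a point $q\ne0$ lies in $\cl S_s$ for $s=U(q)$, so $|A_t^{-1}q|\le2n\|A_t^{-1}A_s\|$. Similarly, with $s=V(p)$,
\[
|t^{-1}A_tp|\le2n\,t^{-1}\|A_t\bar A_t\|\,\|\bar A_t^{-1}\bar A_s\| .
\]
Since $\epsilon<1/6$, Proposition \ref{prop:shape} yields
\begin{equation}\label{eq:growth}
|q|\le C\bigl(u_j(q)^{1/3}+u_j(q)^{2/3}\bigr),\qquad |p|\le C\bigl(v_j(p)^{1/3}+v_j(p)^{2/3}\bigr).
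\end{equation}
For $p=T_jq$ and large $j$, Lemma \ref{lem:rescale} gives $u_j(q)+v_j(p)\le|q||p|(1+\min\{|q|,|p|\})$. Together with \eqref{eq:growth}, this shows that a bound on one of $|q|,|p|$ implies a bound on the other. So $T_j$ and $T_j^{-1}$ are uniformly bounded on bounded sets. By \eqref{eq:grad}, so are $Du_j$ and $Dv_j$.

\step{Step 2: The limit.} Pass to a subsequence. If $K=\partial\Omega$, the inner normals $\nu_j,\bar\nu_j$ at the origin converge to unit vectors $\nu,\bar\nu$. By Lemma \ref{lem:rescale}, the domains converge to $Q_\infty=\{q\cdot\nu>0\}$ and $P_\infty=\{p\cdot\bar\nu>0\}$. If $K\subset\Omega$, the target base points stay away from $\partial\Lambda$ by the H\"older bound for $T^{-1}$, and $Q_\infty=P_\infty=\R^n$.

By the Arzel\`a--Ascoli theorem there is a function $u_\infty\ge0$ on $\cl Q_\infty$ such that $u_j(q_j)\to u_\infty(q)$ whenever $\cl Q_j\ni q_j\to q$. There is a corresponding $v_\infty\ge0$. Since $b_j\to q\cdot p$ locally uniformly,
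\begin{equation}\label{eq:legendre}
u_\infty(q)=\max_{p\in\cl P_\infty}\{q\cdot p-v_\infty(p)\},
\end{equation}
and every limit point of $T_jq_j$ is a maximizer. Thus $u_\infty$ is convex and $T_j\to Du_\infty$ almost everywhere in $Q_\infty$. For $\varphi\in C_c(\R^n)$, the functions $\varphi\circ T_j$ have uniformly bounded supports by Step 1. We can therefore pass to the limit in $\int\varphi(T_j)f_j=\int\varphi g_j$. It follows that $Du_\infty$ carries Lebesgue measure on $Q_\infty$ to Lebesgue measure on $P_\infty$.

\step{Step 3: Obliqueness.} Let $K=\partial\Omega$. If $\nu\cdot\bar\nu\le0$, then $-\bar\nu\in\cl Q_\infty$, and \eqref{eq:legendre} gives $u_\infty(-\bar\nu)\le0$. This contradicts \eqref{eq:growth}. Hence $\nu\cdot\bar\nu>0$, and we can choose convergent matrices $L_j$ with $|\det L_j|=1$ that map $e_n^\perp$ onto $\nu_j^\perp$ and $e_n$ to a positive multiple of $\bar\nu_j$. Replace $A$ by $AL_j$. All the conclusions above persist, with constants independent of $j$, and now $\nu_j=\bar\nu_j=e_n$.

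\step{Step 4: The limit is quadratic.} In the boundary case, extend $u_\infty$ evenly to $\R^n$. The extension is convex by \eqref{eq:legendre}, because $p_n\ge0$ there. In both cases $Du_\infty$ now preserves Lebesgue measure on $\R^n$. The slopes that support a convex function at more than one point form a null set. So, for compact $E$,
\[
|\partial u_\infty(E)|=|\{q:Du_\infty(q)\in\partial u_\infty(E)\}|=|E| .
\]
By Theorem \ref{thm:jcp} and $u_\infty\ge0=u_\infty(0)$, we have $u_\infty=\frac12q\cdot Mq$ with $M>0$ and $\det M=1$. This function is even, so the further rescaling by $M^{-1/2}$ preserves $H$. After it, $u_j-\frac12|q|^2\to0$ uniformly on $\cl Q_j\cap B_1$. By Lemma \ref{lem:rescale} and \eqref{eq:small}, the $j$-th problem is $\delta$-flat for large $j$, with $\|A\|+\|A^{-1}\|\le j$. This is a contradiction.
\end{proof}

\section{$C^{2,\gamma}$ regularity of the potentials}\label{sec:c2}

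\subsection{Comparison with a harmonic function}

The next lemma does not require the problem to be normalized. It uses only the following facts. The domains are convex, $u$ and $v$ are semiconvex and $C^1$, and $u+v\ge b$. Equality holds on the graph $\Sigma$ of a homeomorphism $T$ that carries $f$ to $g$, and \eqref{eq:grad} and \eqref{eq:hess} hold. Its constants depend only on $n$.

\begin{lemma}\label{lem:harm}
There is $\epsilon_0>0$ such that the following holds for $0<\delta\le\epsilon\le\epsilon_0$. Suppose that
\[
Q\cup P\subset H,\qquad B_1\cap(H+\delta\n)\subset Q\cap P,\qquad 0\in\cl Q,\qquad |T(0)|<1/8 .
\]
Suppose also that, for $|q|,|p|<1$ and $m=0,1,2$,
\[
|f-1|,\ |g-1|,\ |D^m(b-q\cdot p)|\le\delta,\qquad \bigl|u-\tfrac12|q|^2\bigr|\le\epsilon .
\]
Then there is an even harmonic function $w_0$ on $B_{1/8}$ with $|w_0|\le C\epsilon$ and
\[
\bigl|u-\tfrac12|q|^2-w_0\bigr|\le C(\epsilon^2+\delta)\qquad\text{on }\cl Q\cap B_{1/8}.
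\]
\end{lemma}

\begin{proof}
Put $\psi=u-\frac12|q|^2$ and $\bar\psi=v-\frac12|p|^2$. For $|q|,|p|<1$,
\begin{equation}\label{eq:gap}
\psi(q)+\bar\psi(p)+\tfrac12|p-q|^2\ \begin{cases}\ge-\delta&\text{always},\\ \le\delta&\text{on }\Sigma.\end{cases}
\end{equation}

\step{Step 1: The map is close to the identity.} Taking $q=p+\delta\n$ in \eqref{eq:gap} gives $\bar\psi(p)\ge-3\epsilon$ for $|p|\le7/8$. So every transport pair with $|q|,|p|\le7/8$ satisfies
\begin{equation}\label{eq:close}
|p-q|^2\le10\epsilon<1/64,\qquad |\bar\psi(p)|\le3\epsilon .
\end{equation}
The set $\Sigma'=\{(q,p)\in\Sigma:\min\{|q|,|p|\}\le3/4\}$ is the union of two connected sets, each containing $(0,T(0))$. By \eqref{eq:close}, $|p-q|$ never equals $1/8$ on $\Sigma'$. Hence $|p-q|<1/8$ there, and \eqref{eq:close} holds on all of $\Sigma'$.

\step{Step 2: Two subharmonic functions.} On $\cl Q\cap B_{3/4}$ we have $|D\psi-(Tq-q)|\le\delta$, so $D\psi$ is bounded. By \eqref{eq:hess} and the inequality of arithmetic and geometric means,
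\[
\Delta u\ge\tr h-C\delta\ge n(\det h)^{1/n}-C\delta\ge n-C\delta\qquad\text{a.e. in }Q\cap B_{3/4}.
\]
Since $u$ is semiconvex, $\Delta\psi\ge-C\delta$ in the sense of distributions. In the boundary case, $P\subset H$ also gives $\partial_n\psi\ge-2\delta$ on the plane $q_n=\delta$. On $B_{1/2}$, define
\[
w=\psi+C\delta|q|^2\qquad\text{or}\qquad w=\psi(q_1,\dots,q_{n-1},|q_n|+\delta)+C\delta(|q_n|+|q|^2)
\]
in the interior and boundary cases, respectively. Then $w$ is continuous, even and subharmonic, and $w=\psi+O(\delta)$ on $\cl Q\cap B_{1/2}$. Define $\bar w$ from $\bar\psi$ in the same way. We have $|w|,|\bar w|\le C\epsilon$, and $w+\bar w\ge-\delta$ by \eqref{eq:gap}.

\step{Step 3: Their sum is small.} Fix a smooth radial cutoff $0\le\zeta\le1$, supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. On $\Sigma'$, \eqref{eq:gap} and \eqref{eq:close} give
\begin{align*}
\zeta(q)^2\psi(q)+\zeta(p)^2\bar\psi(p)
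&\le\bigl(\zeta(q)^2-\zeta(p)^2\bigr)\psi(q)-\tfrac12\zeta(p)^2|p-q|^2+\delta\\
&\le C\epsilon\,\zeta(p)|p-q|+C\epsilon|p-q|^2-\tfrac12\zeta(p)^2|p-q|^2+\delta\\
&\le C\epsilon^2+\delta .
\end{align*}
The left side vanishes on the rest of $\Sigma$. Integrating against the transport plan, we get
\[
\int_Q\zeta^2\psi f\dif q+\int_P\zeta^2\bar\psi g\dif p\le C(\epsilon^2+\delta).
\]
Replacing $f,g$ by $1$, $\psi,\bar\psi$ by $w,\bar w$, and $Q,P$ by $H$ changes the left side by $O(\delta)$. By evenness, the nonnegative subharmonic function $w+\bar w+\delta$ thus has integral at most $C(\epsilon^2+\delta)$ over $B_{1/4}$. The mean value inequality gives
\[
w+\bar w\le C(\epsilon^2+\delta)\qquad\text{on }\cl B_{1/8}.
\]

\step{Step 4: The maximum principle.} Let $w_0$ be harmonic in $B_{1/8}$ and equal to $w$ on $\partial B_{1/8}$. It is even, $|w_0|\le C\epsilon$, and $w\le w_0$. The function $w_0+\bar w$ is subharmonic and is at most $C(\epsilon^2+\delta)$ on $\partial B_{1/8}$. Therefore
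\[
w\le w_0\le-\bar w+C(\epsilon^2+\delta)\le w+C(\epsilon^2+\delta).\qedhere
\]
\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop:iter}
There are $\delta_0,C>0$, depending only on $n$ and $\gamma$, such that every $\delta$-flat problem with $0<\delta\le\delta_0$ satisfies
\[
\bigl|u-\tfrac12q\cdot Mq\bigr|\le C\delta|q|^{2+\gamma}\qquad\text{on }\cl Q\cap B_1,
\]
for a symmetric matrix $M$ with $\det M=1$ and $\|M-I\|\le1/2$.
\end{proposition}

\begin{proof}
Put $r_i=\theta^i$ and $\epsilon_i=N\delta r_i^\gamma$, where $\theta\le1/48$ and $N\ge1$ are chosen below. We construct even quadratic polynomials $\Pi_i$, with $\det D^2\Pi_i=1$ and $\|D^2\Pi_i-I\|\le1/2$, such that
\begin{equation}\label{eq:induct}
|u-\Pi_i|\le\epsilon_ir_i^2\qquad\text{on }\cl Q\cap B_{r_i}.
\end{equation}
Definition \ref{def:flat} provides $\Pi_0=\ell+\frac12|q|^2$.

Given $\Pi_i=c_0+p_0\cdot q+\frac12q\cdot Mq$, we first bound $p_0$. Since $u\ge0=u(0)$, we have $p_0\cdot q+\frac34|q|^2\ge-2\epsilon_ir_i^2$ on $\cl Q\cap B_{r_i}$. If $p_0\ne0$, this set contains $q=r_i(\epsilon_i\n-\sqrt{\epsilon_i}\,p_0/|p_0|)$, because $p_0\cdot\n=0$. Hence
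\begin{equation}\label{eq:slope}
|p_0|\le4\sqrt{\epsilon_i}\,r_i .
\end{equation}

Now let $s=r_i/2$ and set
\begin{gather*}
q=sM^{-1/2}\hat q,\qquad p=p_0+sM^{1/2}\hat p,\\
\hat u=\frac{u-c_0-p_0\cdot q}{s^2},\qquad \hat v=\frac{v+c_0}{s^2},\qquad \hat b=\frac{b-p_0\cdot q}{s^2}.
\end{gather*}
Both substitutions map $B_1$ into $B_{r_i}$. They have the same Jacobian, and they preserve $H$ because $\Pi_i$ is even. Moreover, $\hat b-\hat q\cdot\hat p=(b-q\cdot p)/s^2$, and $|\hat T(0)|\le C\sqrt{\epsilon_i}$ by \eqref{eq:slope}. So, for large $N$ and small $N\delta_0$, Lemma \ref{lem:harm} applies with parameters $4\epsilon_i$ and $C\delta r_i^\gamma=C\epsilon_i/N$. With its harmonic function $w_0$, define
\[
\Pi_{i+1}(q)=c_0+p_0\cdot q+s^2\Bigl[w_0(0)+Dw_0(0)\cdot\hat q+\tfrac12\,\hat q\cdot\exp\bigl(D^2w_0(0)\bigr)\hat q\Bigr].
\]
This polynomial is even. Its Hessian has determinant one, because $\tr D^2w_0(0)=0$. The derivatives of $w_0$ up to third order are $O(\epsilon_i)$ on $B_{1/16}$. Therefore
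\begin{align}
|\Pi_{i+1}-\Pi_i|&\le C\epsilon_ir_i^2&&\text{on }B_{r_i},\label{eq:cauchy}\\
|u-\Pi_{i+1}|&\le C\bigl(\theta^3+\epsilon_i+N^{-1}\bigr)\epsilon_ir_i^2&&\text{on }\cl Q\cap B_{\theta r_i},\notag
\end{align}
with $C=C(n)$. Since $\gamma<1$, we can choose $\theta$, then $N$, and then $\delta_0$ so that $C(\theta^3+\epsilon_i+N^{-1})\le\theta^{2+\gamma}$. This gives \eqref{eq:induct} for $i+1$. By \eqref{eq:cauchy}, $\|D^2\Pi_{i+1}-I\|\le C\sum_l\epsilon_l\le1/2$ if $\delta_0$ is small.

Summing \eqref{eq:cauchy} coefficient by coefficient, we see that $\Pi_i$ converges to a polynomial $\Pi$ with $|\Pi_i-\Pi|\le C\delta r_i^{2+\gamma}$ on $B_{r_i}$. By \eqref{eq:induct} and \eqref{eq:slope}, $\Pi(0)=0$ and $D\Pi(0)=0$. To conclude, apply \eqref{eq:induct} with $r_{i+1}\le|q|<r_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We show that for every $x_0\in\cl\Omega$ there is a quadratic polynomial $\Pi_{x_0}$, with coefficients bounded by $C$, such that the original potential satisfies
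\begin{equation}\label{eq:exp}
|u(x)-\Pi_{x_0}(x)|\le C|x-x_0|^{2+\gamma}\qquad\text{for all }x\in\cl\Omega .
\end{equation}

\step{Step 1: Boundary points.} Let $x_0\in\partial\Omega$. By Proposition \ref{prop:flat} with $\delta=\delta_0$ and Proposition \ref{prop:iter}, the normalized potential satisfies
\begin{equation}\label{eq:bdry}
\bigl|u-\tfrac12q\cdot Mq\bigr|\le C|q|^{2+\gamma},\qquad M\approx I,\qquad\det M=1 .
\end{equation}
The estimate holds in a ball of fixed radius, and hence on $\cl Q$ because $u$ is bounded. Undoing the normalization and applying Taylor's formula gives \eqref{eq:exp}.

By \eqref{eq:bdry} and Lemma \ref{lem:loeper}, $u\ge c|q|^2$. By symmetry, $v\ge c|p|^2$. Since $u+v\le C|q||p|$ on $\Sigma$, we have $|p|\approx|q|$ there. In other words,
\begin{equation}\label{eq:bilip}
|Tx-Tx_*|\approx|x-x_*|\qquad\text{for }x\in\cl\Omega,\ x_*\in\partial\Omega .
\end{equation}

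\step{Step 2: Points near the boundary.} Let $d=\dist(x_0,\partial\Omega)>0$ be small, let $x_*$ be a nearest boundary point, and put $y_0=Tx_0$. By \eqref{eq:bilip}, $|y_0-Tx_*|\le Cd$ and $\dist(y_0,\partial\Lambda)\ge cd$. So, in the problem normalized at $(x_0,y_0)$, both $Q$ and $P$ contain a ball $B_{cd}$.

Apply the normalization of Section \ref{sec:mtw} with $\Pi_{x_*}$ in place of $u$. The result is a function of $q$ with bounded third derivatives, and it differs from the normalized $u$ by $O(d^{2+\gamma})$ on $B_{cd}$. Its Hessian at $q=0$ depends in a Lipschitz way on the parameters $(x_0,y_0,\mu)$. These are within $Cd^\gamma$ of the parameters belonging to $x_*$, for which that Hessian is the matrix $M$ in \eqref{eq:bdry}. Consequently, for some affine function $\ell$,
\[
\bigl|u-\ell-\tfrac12q\cdot Mq\bigr|\le Cd^{2+\gamma}\qquad\text{on }B_{cd}.
\]
Rescale by $A=c_1dM^{-1/2}$, with a small fixed $c_1$. By Lemma \ref{lem:rescale}, the resulting problem is $Cd^\gamma$-flat with $H=\R^n$. If $d$ is below a constant $d_0$, Proposition \ref{prop:iter} applies. On scaling back, the factors $d^{\gamma}$ and $d^{-\gamma}$ cancel, and we obtain \eqref{eq:exp} for $|x-x_0|\le cd$.

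On this ball, $|\Pi_{x_0}-\Pi_{x_*}|\le Cd^{2+\gamma}$. The difference is a quadratic polynomial, so outside the ball it is at most $Cd^\gamma|x-x_0|^2\le C|x-x_0|^{2+\gamma}$. Outside the ball we also have $|x-x_*|\le C|x-x_0|$. Thus \eqref{eq:exp} at $x_*$ extends \eqref{eq:exp} at $x_0$ to all of $\cl\Omega$.

\step{Step 3: Conclusion.} At the remaining points, argue as in Step 1 with $K=\{x\in\Omega:\dist(x,\partial\Omega)\ge d_0\}$. This proves \eqref{eq:exp} for every $x_0$.

We finish with Campanato's argument. Let $x_0,x_1\in\cl\Omega$ and $r=|x_0-x_1|$. The set $\Omega\cap B_r(x_0)$ contains a ball of radius $cr$, on which $|\Pi_{x_0}-\Pi_{x_1}|\le Cr^{2+\gamma}$. Hence
\[
|D^m(\Pi_{x_0}-\Pi_{x_1})(x_1)|\le Cr^{2+\gamma-m},\qquad m=1,2 .
\]
Since $Du(x)=D\Pi_x(x)$, the case $m=1$ shows that $D^2u(x)=D^2\Pi_x$. The case $m=2$ gives $[D^2u]_{C^{0,\gamma}(\cl\Omega)}\le C$. Thus $\|u\|_{C^{2,\gamma}(\cl\Omega)}\le C$, and exchanging source and target gives the estimate for $v$. \qed

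\begin{thebibliography}{99}

\bibitem{C} L.~A. Caffarelli, \emph{Boundary regularity of maps with convex potentials II}, Ann. of Math. 144 (1996), 453--496.

\bibitem{CL} L.~A. Caffarelli and Y.~Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. 56 (2003), 549--583.

\bibitem{CF} S.~Chen and A.~Figalli, \emph{Boundary $\varepsilon$-regularity in optimal transportation}, Adv. Math. 273 (2015), 540--567.

\bibitem{CLiW} S.~Chen, Y.~Li and X.~Wang, \emph{Global $W^{2,p}$ regularity in optimal transport}, arXiv:2607.24666.

\bibitem{CLW} S.~Chen, J.~Liu and X.-J. Wang, \emph{Global regularity for the Monge--Amp\`ere equation with natural boundary condition}, Ann. of Math. 194 (2021), 745--793.

\bibitem{CT} T.~C. Collins and F.~Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, arXiv:2507.05395.

\bibitem{D} P.~Delano\"e, \emph{Classical solvability in dimension two of the second boundary-value problem associated with the Monge--Amp\`ere operator}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 443--457.

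\bibitem{DF} G.~De Philippis and A.~Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. IH\'ES 121 (2015), 81--112.

\bibitem{F} A.~Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.

\bibitem{FKM} A.~Figalli, Y.-H. Kim and R.~J. McCann, \emph{H\"older continuity and injectivity of optimal maps}, Arch. Ration. Mech. Anal. 209 (2013), 747--795.

\bibitem{GO} M.~Goldman and F.~Otto, \emph{A variational proof of partial regularity for optimal transportation maps}, arXiv:1704.05339.

\bibitem{HW} Y.~Hong and F.~Wang, \emph{Boundary $C^{2,\gamma}$ regularity for optimal transport potentials under the A3s MTW condition}, arXiv:2611.24027.

\bibitem{JLLS} F.~Jiang, J.~Liu, J.~Lu and C.~Sun, \emph{Global regularities for the Dirichlet problem of Monge--Amp\`ere type equations}, arXiv:2611.32891.

\bibitem{KM} Y.-H. Kim and R.~J. McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. 12 (2010), 1009--1040.

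\bibitem{LWW} Li, Wang and X.-J. Wang, \emph{Global regularity in optimal transportation under the A3w condition}, preprint, 2026; cited here through \cite{JLLS}.

\bibitem{L} G.~Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009), 241--283.

\bibitem{MTW} X.-N. Ma, N.~S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{MO} T.~Miura and F.~Otto, \emph{Sharp boundary $\varepsilon$-regularity of optimal transport maps}, arXiv:2002.08668.

\bibitem{R} W.~Rudin, \emph{Real and Complex Analysis}, third edition, McGraw-Hill, 1987.

\bibitem{TW} N.~S. Trudinger and X.-J. Wang, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009), 143--174.

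\bibitem{U} J.~Urbas, \emph{On the second boundary value problem for equations of Monge--Amp\`ere type}, J. Reine Angew. Math. 487 (1997), 115--124.

\bibitem{V} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{Y} Y.~Yuan, \emph{A monotonicity approach to Pogorelov's Hessian estimates for Monge--Amp\`ere equation}, Math. Eng. 5 (2023).

\end{thebibliography}

\end{document}
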